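\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{\bf A Short Existence Proof for Optimal Portfolios\\ under Concave Price Impact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Ma, Song, Xu, and Zhang: under a concave price impact, with or without a fixed cost, expected utility is maximized by a piecewise constant strategy whose number of trades has finite mean. We replace dynamic programming by a compactness argument for randomized lists of orders. The randomization is removed by sorting two independent lists lexicographically. One backward induction then shows that a small trade is needed only to close the position. No assumption is added to the original ones.
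\end{abstract}

\section{Introduction}

The way in which the cost of an order depends on its size determines what optimal trading looks like. In the supply curve model of \c{C}etin, Jarrow, and Protter \cite{CJP} small orders have quadratic cost, which an investor can avoid by splitting them. The empirical work surveyed by Bouchaud, Farmer, and Lillo \cite{BFL} points to a concave price impact. This led Ma, Song, Xu, and Zhang \cite{MSXZ} to study costs that behave like $|u|^\nu$, $0<\nu<1$, for small orders $u$. They proved that an optimal piecewise constant strategy exists and has a finite expected number of trades, although a single trade may be arbitrarily cheap.

Their proof, the only one known to us, is by dynamic programming. The problem with at most $n$ trades is solved by iterated optimal stopping and measurable selection. A tail estimate for the number of small trades then gives the regularity of the value function and a rate of convergence in $n$. Finally, the optimal strategy is built from the exit times of an inaction region. As this region is not known to be open, the small trades have to be analyzed a second time.

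The proof given here needs no regularity of the value function, no optimal stopping, and no inaction region. It has two ingredients. The first is an existence result for any closed class of strategies on which the total cost controls the number of trades. We randomize the strategies, maximize by compactness, and show that an extreme point is not randomized. This scheme is classical in optimal stopping; see Baxter and Chacon \cite{BC}, Edgar, Millet, and Sucheston \cite{EMS}, and Pennanen and Perkki\"o \cite{PP}, who attribute it to Bismut. Extreme points are also non-randomized for controls in discrete time, but for general controls in continuous time this fails; see Beiglb\"ock and Lacker \cite{BL}. For lists of orders we prove it in a few lines, because the lexicographic maximum and minimum of two lists can be executed without knowledge of the future, just like the maximum and minimum of two stopping times.

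The second ingredient is that an optimal strategy with at most $n$ trades makes a small trade only to close its position. This statement is \cite[Proposition 5.4(ii)]{MSXZ}. The two modifications that we use to prove it, skipping a trade and liquidating, also come from that paper, as does the approximation by $n$ trades. We place both modifications inside one backward induction, which makes the preparatory Lemmas 7.2 and 7.3 there unnecessary. It follows that all the approximating optimal strategies lie in a single class to which the first ingredient applies, so no limit of strategies has to be taken. No result of \cite{MSXZ} is assumed.

Section 2 states the theorem. Section 3 proves the existence result, Section 4 treats the small trades, and Section 5 combines the two. Two elementary lemmas are proved in Section 6.

\section{Problem Formulation}

\subsection{The model}

Let $(\Omega,\cF,P)$ be a complete probability space with a Brownian motion $W$ on $[0,T]$, and let $\{\cF_s\}$ be its augmented filtration, with $\cF_s:=\cF_T$ for $s>T$. Fix a position limit $M>0$ and an initial state $(t,x,y,z)\in[0,T]\times\R^2\times[-M,M]$, consisting of time, price, wealth, and position. The stock price solves
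\[
dX_s=b(s,X_s)\,ds+\sigma(s,X_s)\,dW_s,\qquad X_t=x,
\]
and an order of $u$ shares incurs the cost $c(u)$.

\subsection{The optimization problem}

The set $\cZ_t$ of admissible strategies consists of the adapted processes $Z$ on $[t,T]$ that are almost surely c\`adl\`ag and piecewise constant, have finitely many jumps, and satisfy $|Z|\le M$ and $Z_T=0$. Put $Z_{t-}:=z$, and let $N(Z)$ be the number of jumps in $[t,T]$. The terminal wealth and the value of the problem are
\begin{equation}\label{V}
Y^Z:=y+\int_t^T Z_s\,dX_s-\sum_{t\le s\le T}c(Z_s-Z_{s-}),
\qquad V:=\sup_{Z\in\cZ_t}E[U(Y^Z)].
\end{equation}

\subsection{Technical assumptions}

The following are the assumptions of \cite{MSXZ}.
\begin{itemize}
\item[\bf(H1)] $b$ and $\sigma$ are bounded, and Lipschitz in $x$ uniformly in time.
\item[\bf(H2)] $U$ is concave, and $0<\lambda\le U'\le\Lambda$ on $\R$.
\item[\bf(H3)] $c(0)=0$, and $c(u)>0$ for $u\ne0$. On each of $[-2M,0)$ and $(0,2M]$, the function $c$ is nondecreasing in $|u|$ and uniformly continuous with modulus $\rho$. Moreover, $c(u+v)\le c(u)+c(v)$ whenever $|u|,|v|,|u+v|\le2M$.
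\item[\bf(H4)] For some $\e_0>0$, the function $c$ is concave on $[-2\e_0,0)$ and on $(0,2\e_0]$, and is $L_0$-Lipschitz on $\{\e_0\le|u|\le2M\}$. Moreover,
\[
\eta_\theta:=\limsup_{u\to0}\frac{c(\theta u)}{c(u)}<\theta\quad\Big(\theta=\frac32,2,3\Big),
\qquad
\gamma:=\limsup_{u\to0}\frac{c(-2u)-c(-u)}{c(u)}<\infty.
\]
\end{itemize}
The alternative to (H4) is a fixed cost:
\begin{equation}\label{fixed}
c(u)\ge c_0>0\quad\text{for all }u\ne0.
\end{equation}

\begin{rem}
In the arXiv text of \cite{MSXZ} the two directions of monotonicity in (H3) are interchanged. We follow (2.2) and the proofs of that paper. The literal reading is covered as well: it implies \eqref{fixed}, and under \eqref{fixed} we do not use monotonicity.
\end{rem}

By (H3), $c$ is bounded and lower semicontinuous on $[-2M,2M]$. Conditions (H4) and \eqref{fixed} enter only through the next lemma, which is proved in Section 6.

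\begin{lem}\label{cost}
Assume (H3), and either \eqref{fixed} or (H4). Then $c(u)/|u|\to\infty$ as $u\to0$. Moreover, there are $\beta\in(0,1)$, $\Gamma>0$, and $\e_1\in(0,M]$ such that
\begin{equation}\label{incr}
c(v+u)-c(v)\le\min\{(1-\beta)c(u),\ \Gamma c(-u)\}
\end{equation}
whenever $|u|\le\e_1$, $|u|\le|v|$, and $v,v+u\in[-2M,2M]$.
\end{lem}

\subsection{Main result}

\begin{thm}[{\cite[Theorem 2.8]{MSXZ}}]\label{main}
Assume (H1)--(H3), and either \eqref{fixed} or (H4). For every initial state, the supremum in \eqref{V} is attained by some $Z^*\in\cZ_t$ with $E[N(Z^*)]<\infty$.
\end{thm}

These hypotheses are in force from now on. We take $t<T$, since for $t=T$ there is only one strategy.

\section{The Relaxed Problem}

\subsection{Schedules and plans}

A \emph{schedule} is a sequence $a=(s_1,z_1,s_2,z_2,\dots)$ with $t\le s_1\le s_2\le\dots\le T$ and $|z_i|\le M$. Its $i$th order moves the position to $z_i$ at time $s_i$. Simultaneous orders and orders of size zero are allowed. The schedules form a compact metrizable subset $A$ of $\R^\N$, with the product topology. Put $(s_0,z_0):=(t,z)$, and define the \emph{length} of $a$ by
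\[
\ell(a):=\inf\{n\ge0: z_i=0\text{ for all }i\ge n\}\le\infty.
\]
The sets $A_n:=\{\ell\le n\}$ are closed. A schedule of finite length has cost and terminal wealth
\[
C(a):=\sum_{i=1}^{\ell(a)}c(z_i-z_{i-1}),\qquad
Y(a):=y+\sum_{i=1}^{\ell(a)}z_{i-1}(X_{s_i}-X_{s_{i-1}})-C(a).
\]
On $A_n$ both sums may be taken up to $n$. Hence, for each $\omega$, $Y$ is upper semicontinuous on $A_n$.

A \emph{plan} is a random schedule $\alpha=(\tau_i,\xi_i)_{i\ge1}$ in which each $\tau_i$ is a stopping time and $\xi_i$ is $\cF_{\tau_i}$-measurable. Every $Z\in\cZ_t$ has a plan $\alpha^Z$: list its jump times with the positions taken at those times, and continue with copies of $(T,0)$. Then
\begin{equation}\label{toplan}
\ell(\alpha^Z)=N(Z),\qquad Y(\alpha^Z)=Y^Z.
\end{equation}
Conversely, a plan $\alpha$ of finite length defines the admissible strategy $Z^\alpha_s:=z+\sum_{i\ge1}(\xi_i-\xi_{i-1})\one_{\{\tau_i\le s\}}$. This merges simultaneous orders, so subadditivity gives
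\begin{equation}\label{tostrat}
N(Z^\alpha)\le\ell(\alpha),\qquad Y^{Z^\alpha}\ge Y(\alpha).
\end{equation}

\subsection{Relaxed plans}

Let $\cK$ be the set of probability kernels $\mu=(\mu_\omega)$ from $(\Omega,\cF)$ to $A$, identified when they agree almost surely. Give it the weak$^*$ topology defined by the maps $\mu\mapsto E\int g\,d\mu$, where $g(\omega,a)$ is measurable in $\omega$, continuous in $a$, and satisfies $E\sup_a|g|<\infty$. We use two standard facts about Young measures, valid for any compact metric space $A$; see \cite{Balder,Valadier}.
\begin{itemize}
\item[(K1)] $\cK$ is a compact convex subset of a locally convex Hausdorff space.
\item[(K2)] If $G:\Omega\times A\to[-\infty,\infty)$ is jointly measurable, upper semicontinuous in $a$, and bounded above by an integrable random variable, then $\mu\mapsto E\int G\,d\mu$ is upper semicontinuous on $\cK$.
\end{itemize}
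These are the Banach--Alaoglu and portmanteau theorems for kernels.

For $s\ge t$, the orders placed strictly before time $s$ are recorded by the continuous map
\[
\pi_s:A\to\R^\N,\qquad \pi_s(a):=\big(\min(s_i,s),\ (s-s_i)^+z_i\big)_{i\ge1}.
\]
Since the filtration is right-continuous, a random schedule $\alpha$ is a plan if and only if $\pi_s(\alpha)$ is $\cF_s$-measurable for every $s\ge t$. Accordingly, we call $\mu\in\cK$ a \emph{relaxed plan} if its image under $\pi_s$ is an $\cF_s$-measurable kernel for every $s\ge t$. Let $\cR$ be the set of relaxed plans. A Dirac kernel $\delta_\alpha$ belongs to $\cR$ exactly when $\alpha$ is a plan.

\begin{lem}\label{extreme}
The set $\cR$ is compact and convex, and each of its extreme points is $\delta_\alpha$ for some plan $\alpha$.
\end{lem}

\begin{proof}
The set $\cR$ is cut out of $\cK$ by the continuous linear equations
\[
E\Big[\big(\zeta-E[\zeta\mid\cF_s]\big)\int f\circ\pi_s\,d\mu\Big]=0,
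\]
where $s\ge t$, $\zeta$ is a bounded random variable, and $f$ is bounded and continuous on $\R^\N$. So it is compact and convex by (K1).

Order $\R^\N$ lexicographically, and write $\vee$ and $\wedge$ for the maximum and minimum in this total order. Both are Borel maps. We claim that $\pi_s$ is nondecreasing. Let $a<a'$, and let $i$ be the first index with $(s_i,z_i)\ne(s_i',z_i')$. Thus either $s_i<s_i'$, or $s_i=s_i'$ and $z_i<z_i'$. The first $i-1$ pairs of $\pi_s(a)$ and $\pi_s(a')$ agree. If $s_i<s$, the $i$th pairs give $\pi_s(a)<\pi_s(a')$. If $s_i\ge s$, all remaining pairs of both sequences equal $(s,0)$. This proves the claim, and therefore
\begin{equation}\label{commute}
\pi_s(a\vee a')=\pi_s(a)\vee\pi_s(a'),\qquad
\pi_s(a\wedge a')=\pi_s(a)\wedge\pi_s(a').
\end{equation}

Given $\mu\in\cR$ and $\omega\in\Omega$, draw $a$ and $a'$ independently from $\mu_\omega$. Let $\mu^+_\omega$ and $\mu^-_\omega$ be the laws of $a\vee a'$ and $a\wedge a'$. By \eqref{commute}, the images of $\mu^\pm_\omega$ under $\pi_s$ are measurable functions of the image of $\mu_\omega$. Hence $\mu^\pm\in\cR$. Sorting only permutes the two draws, so
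\[
\mu=\tfrac12(\mu^++\mu^-).
\]

If $\mu$ is extreme, it follows that for almost every $\omega$ the sequences $a\vee a'$ and $a\wedge a'$ have the same law. Their first coordinates are ordered and have the same mean, so they agree almost surely. Their second coordinates are then ordered, and agree for the same reason, and so on. Thus the independent draws $a$ and $a'$ coincide almost surely, which means that $\mu_\omega=\delta_{\alpha(\omega)}$. The map $\alpha$ is measurable, being the coordinatewise mean of $\mu$, and it is a plan because $\mu\in\cR$.
\end{proof}

\subsection{Existence of optimal plans}

\begin{prop}\label{exist}
Let $B\supset A_1$ be a set of schedules of finite length such that
\begin{itemize}
\item[(i)] $B\cap A_n$ is closed for every $n$;
\item[(ii)] $C(a)\ge2\kappa\,\ell(a)-k$ on $B$, for some constants $\kappa>0$ and $k\ge0$.
\end{itemize}
Then $E[U(Y(\alpha))]$ attains its maximum over the plans with values in $B$, at a plan $\alpha$ with $E[\ell(\alpha)]<\infty$.
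\end{prop}

\begin{proof}
\emph{Step 1.} We first bound the wealth pathwise. As $b$ and $\sigma$ are bounded, $E|X_s-X_r|^8\le\mathrm{const}\cdot|s-r|^4$. By Kolmogorov's criterion \cite[Theorem I.2.1]{RY}, every H\"older seminorm of $X$ of order less than $3/8$ has a finite eighth moment. In particular,
\[
H:=\sup_{t\le r<s\le T}\frac{|X_s-X_r|^3}{s-r}
\]
is integrable. Changing $X$ on a null set, we may take $H$ finite everywhere. The inequality $w\le\kappa+w^3/\kappa^2$, valid for $w\ge0$, gives
\[
z_{i-1}(X_{s_i}-X_{s_{i-1}})\le\kappa+\kappa^{-2}M^3H\,(s_i-s_{i-1}).
\]
Sum over $i\le\ell(a)$ and use (ii). For $a\in B$ this yields $Y(a)\le\Xi-\kappa\ell(a)$, where $\Xi:=y+k+\kappa^{-2}M^3HT$. By (H2), $U(\Xi)$ is integrable and
\begin{equation}\label{coercive}
U(Y(a))\le U(\Xi)-\lambda\kappa\,\ell(a),\qquad a\in B.
\end{equation}

\emph{Step 2.} Define the jointly measurable function $G:=U(Y)$ on $\Omega\times B$ and $G:=-\infty$ elsewhere. Fix $\omega$ and $r\in\R$. By \eqref{coercive}, the set $\{a:G(\omega,a)\ge r\}$ lies in $B\cap A_n$ for some $n$. The latter set is closed and $U(Y)$ is upper semicontinuous on it, so the former is closed too. Thus (K2) applies to $G$, and the affine function $\mu\mapsto E\int G\,d\mu$ attains its maximum on $\cR$. Immediate liquidation is a plan with values in $A_1$, so the maximum is at least $U(y-c(-z))$.

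The maximizers form a nonempty compact face of $\cR$. By the Krein--Milman theorem this face has an extreme point, which is then extreme in $\cR$. By Lemma \ref{extreme} it equals $\delta_\alpha$ for a plan $\alpha$. The maximum is finite, so $\alpha\in B$ almost surely, and $\alpha$ is optimal among the plans with values in $B$. Finally, \eqref{coercive} gives
\[
\lambda\kappa\,E[\ell(\alpha)]\le E[U(\Xi)]-U(y-c(-z))<\infty.\qedhere
\]
\end{proof}

\section{The Approximating Optimal Strategies}

For $n\ge1$, let $V^n$ be the supremum in \eqref{V} over the strategies with $N(Z)\le n$. The following lemma is proved in Section 6.

\begin{lem}\label{approx}
$V=\sup_nV^n$.
\end{lem}

Proposition \ref{exist} applies to $B=A_n$, with $\kappa=1$ and $k=2n$. By \eqref{toplan} and \eqref{tostrat}, $V^n$ is therefore attained by a strategy $Z^n$ with $N(Z^n)\le n$, and the plan $\alpha^{Z^n}$ is optimal among all plans with values in $A_n$.

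We now fix a threshold $\e$ that does not depend on $n$. Let $\beta,\Gamma,\e_1$ be as in Lemma \ref{cost}, and put $K:=\Lambda(\|b\|_\infty T+\|\sigma\|_\infty\sqrt T)$. Choose $q\in(0,1)$ so small that
\begin{equation}\label{q}
\lambda\beta(1-q)-\Lambda(1+\Gamma)q>\lambda\beta q.
\end{equation}
Since $c(u)/|u|\to\infty$ as $u\to0$, we can then choose $\e\in(0,\e_1]$ such that
\begin{equation}\label{eps}
K|u|\le\lambda\beta q\,c(u)\quad\text{for }|u|\le\e.
\end{equation}

\begin{prop}\label{small}
Write $\alpha^{Z^n}=(\tau_i,\xi_i)_{i\ge1}$. Almost surely, for every $i\ge1$, either $\xi_i=0$ or $|\xi_i-\xi_{i-1}|\ge\e$.
\end{prop}

\begin{proof}
We use backward induction on $i$. For $i\ge n$ we have $\xi_i=0$. Let $1\le i<n$, assume the assertion for $i+1$, and put
\[
u:=\xi_i-\xi_{i-1},\qquad v:=\xi_{i+1}-\xi_i,\qquad w:=\xi_i.
\]
We must show that the event $D:=\{w\ne0,\ |u|<\e\}\in\cF_{\tau_i}$ is null. On $D$ the $i$th order is an actual jump of $Z^n$, so $u\ne0$. Let
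\[
F:=\{|v|\ge|u|\},\qquad p:=P(F\mid\cF_{\tau_i}).
\]
On $D\setminus F$ we have $|v|<\e$, so $\xi_{i+1}=0$ by the induction hypothesis. That is,
\begin{equation}\label{offF}
v=-w\quad\text{and}\quad|w|<|u|\qquad\text{on }D\setminus F.
\end{equation}

\emph{Step 1: a condition for optimality.} Let $h$ be $\cF_{\tau_i}$-measurable with $|w-h|\le M$. Replacing $\xi_i$ by $\xi_i-h$ gives another plan with values in $A_n$. The wealth changes by $S(h)-h(X_{\tau_{i+1}}-X_{\tau_i})$, where
\[
S(h):=c(u)+c(v)-c(u-h)-c(v+h)
\]
is the saving in cost. By (H2), the change in utility is at least
\[
\lambda S(h)^+-\Lambda S(h)^--\Lambda|h|\,|X_{\tau_{i+1}}-X_{\tau_i}|.
\]
By optimality this has nonpositive expectation, and the same holds when $h$ is multiplied by the indicator of any event in $\cF_{\tau_i}$. Since $\Lambda E[\,|X_{\tau_{i+1}}-X_{\tau_i}|\mid\cF_{\tau_i}]\le K$, we obtain
\begin{equation}\label{opt}
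E\big[\lambda S(h)^+-\Lambda S(h)^-\mid\cF_{\tau_i}\big]\le K|h|.
\end{equation}

\emph{Step 2: skipping the trade.} Take $h=u$. Then $S(u)=c(u)+c(v)-c(u+v)$. This is nonnegative by subadditivity, and at least $\beta c(u)$ on $D\cap F$ by \eqref{incr}. Hence \eqref{opt} gives $\lambda\beta c(u)p\le K|u|$ on $D$, and \eqref{eps} yields
\begin{equation}\label{pq}
p\le q\quad\text{on }D.
\end{equation}
By \eqref{offF}, the $\cF_{\tau_i}$-measurable event $D\cap\{|w|\ge|u|\}$ is contained in $F$, so $p=1$ on it. By \eqref{pq} it is null. Thus $|w|<|u|$ almost surely on $D$.

\emph{Step 3: liquidating.} Take $h=w$. On $D$, the first bound in \eqref{incr} gives
\[
c(u-w)-c(u)\le(1-\beta)c(-w).
\]
On $D\setminus F$ we have $c(v+w)-c(v)=-c(-w)$ by \eqref{offF}. On $D\cap F$ we have $|w|<|v|$, and the second bound in \eqref{incr} gives $c(v+w)-c(v)\le\Gamma c(-w)$. Therefore
\[
S(w)\ge\beta c(-w)\ \text{ on }D\setminus F,\qquad
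S(w)\ge-(1+\Gamma)c(-w)\ \text{ on }D\cap F.
\]
Now \eqref{opt} and \eqref{eps} show that, almost surely on $D$,
\[
\big[\lambda\beta(1-p)-\Lambda(1+\Gamma)p\big]\,c(-w)\le K|w|\le\lambda\beta q\,c(-w).
\]
Since $c(-w)>0$ and $p\le q$ on $D$, this contradicts \eqref{q} unless $P(D)=0$.
\end{proof}

\section{The Optimal Strategy $Z^*$}

It remains to apply Proposition \ref{exist} to one class that contains the plans of all the $Z^n$.

\begin{proof}[Proof of Theorem \ref{main}]
Call an order \emph{large} if its absolute size is at least $\e$, and \emph{small} otherwise. Let $m(a)$ be the number of large orders in the schedule $a$, and set
\[
B:=\{a\in A:\ \ell(a)<\infty,\ \ell(a)\le2m(a)+1\}.
\]
Clearly $A_1\subset B$. On $A_n$ the function $\ell$ is lower semicontinuous and $m=\sum_{i=1}^n\one_{\{|z_i-z_{i-1}|\ge\e\}}$ is upper semicontinuous, so $B\cap A_n$ is closed. With $c_\e:=\min\{c(u):\e\le|u|\le2M\}>0$, we have
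\[
C(a)\ge c_\e\,m(a)\ge\tfrac12c_\e\,(\ell(a)-1),\qquad a\in B.
\]
So Proposition \ref{exist} provides a plan $\alpha^*$ that is optimal among the plans with values in $B$ and satisfies $E[\ell(\alpha^*)]<\infty$. Put $Z^*:=Z^{\alpha^*}\in\cZ_t$. By \eqref{tostrat}, $E[N(Z^*)]<\infty$.

By Proposition \ref{small}, a small jump of $Z^n$ ends at $0$. The next jump, if there is one, ends away from $0$ and is therefore large. So the number of small jumps exceeds the number of large jumps by at most one. This says that $\alpha^{Z^n}\in B$ almost surely. Consequently, for every $n$,
\[
E[U(Y^{Z^*})]\ge E[U(Y(\alpha^*))]\ge E[U(Y(\alpha^{Z^n}))]=V^n.
\]
By Lemma \ref{approx}, $Z^*$ is optimal.
\end{proof}

\begin{rem}
The proof does not use the concavity of $U$, the conditions on $\eta_{3/2}$ and $\eta_3$, or the Markov property. It applies unchanged to any It\^o process $X$ with bounded progressively measurable coefficients, on a filtration satisfying the usual conditions. On the other hand, the method of \cite{MSXZ} also yields the regularity of the value function and a feedback description of an optimal strategy. These are not part of Theorem \ref{main}, and we do not reprove them.
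\end{rem}

\section{Some Technical Proofs}

\subsection{Proof of Lemma \ref{cost}}

We may assume $u\ne0$. Since $|u|\le|v|$, the number $v+u$ is either zero or has the sign of $v$.

Under \eqref{fixed}, it is clear that $c(u)/|u|\to\infty$. Also $c(v+u)-c(v)\le\rho(|u|)\le c_0/2$ for small $u$. This gives \eqref{incr} with $\beta=1/2$ and $\Gamma=1$.

Under (H4), choose $\beta\in(0,1)$ with $\eta_2<2-\beta$, and choose $\Gamma>\max(\gamma,0)$. Then for some $0<r\le\min(\e_0,M)$,
\begin{equation}\label{double}
c(2u)-c(u)\le\min\{(1-\beta)c(u),\ \Gamma c(-u)\},\qquad 0<|u|\le r.
\end{equation}
For such $u$, let $j\ge1$ be the integer with $r<2^j|u|\le2r$. Iterating \eqref{double} gives $c(2^ju)\le(2-\beta)^jc(u)$. Hence
\[
\frac{c(u)}{|u|}\ge\Big(\frac2{2-\beta}\Big)^j\,\frac{\min\{c(r),c(-r)\}}{2r}\longrightarrow\infty\quad\text{as }u\to0.
\]
We can therefore choose $\e_1\in(0,r]$ such that $L_0|u|$ is at most the right side of \eqref{incr} for $|u|\le\e_1$.

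If $u$ and $v$ have opposite signs, then $c(v+u)-c(v)\le0$ by monotonicity. If they have the same sign and $|v|\ge\e_0$, this difference is at most $L_0|u|$. If they have the same sign and $|v|<\e_0$, it is at most $c(2u)-c(u)$ by concavity, and \eqref{double} applies. In each case \eqref{incr} holds. \qed

\subsection{Proof of Lemma \ref{approx}}

Clearly $V^n\le V$. Let $Z\in\cZ_t$ have the plan $\alpha^Z=(\tau_i,\xi_i)_{i\ge1}$, and put $Z':=Z\one_{[t,\tau_n)}$. This admissible strategy keeps the first $n-1$ orders of $Z$ and replaces the others by their sum. So $N(Z')\le n$, and subadditivity gives $Y^Z\le Y^{Z'}+\int_{\tau_n}^TZ_s\,dX_s$. With $d_n:=E[T-\tau_n]$, it follows that
\[
E[U(Y^Z)]\le V^n+\Lambda M\big(\|b\|_\infty d_n+\|\sigma\|_\infty\sqrt{d_n}\big).
\]
Almost surely $\tau_n=T$ for all large $n$, so $d_n\to0$. Thus $E[U(Y^Z)]\le\sup_nV^n$ for every $Z\in\cZ_t$. \qed

\end{document}
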